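\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\G{\mathbf{G}}
\def\bH{\mathbf{H}}
\def\E{\mathbf{E}}
\def\Y{\mathbf{Y}}
\def\SL{\mathbf{SL}}
\def\SO{\mathbf{SO}}
\def\Spin{\mathbf{Spin}}
\def\Hyp{\mathbb{H}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
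\def\eps{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sys}{sys}

\title{On Sup-norms and Theta lifts for trialitarian $\Spin_{7,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed arithmetic hyperbolic $7$-manifold of trialitarian type has a finite cover carrying $L^2$-normalized Laplace eigenfunctions of sup-norm at least $\lambda^{1/4-o(1)}$. When the Tits algebra of the underlying group is split, the exponent improves to $1$. The eigenfunctions come from the exceptional theta correspondence for $D_4\times A_1^3\subset E_7$. In the non-split case no Fourier expansion is available, and we detect them by comparing a Siegel--Weil type bound for the theta kernel with its size along one excursion into a cusp of $E_7$.
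\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The sup-norm of a Laplace eigenfunction measures how far it is from being evenly spread. On arithmetic manifolds, it is also sensitive to functoriality. Let $X$ be a closed hyperbolic $n$-manifold. For an eigenvalue $\lambda$ of $-\Delta$ on $X$, put
\[
M_X(\lambda):=\max\left\{\frac{\|\phi\|_\infty}{\|\phi\|_2}\,:\,\phi\neq 0,\ \Delta\phi+\lambda\phi=0\right\},\qquad
e(X):=\limsup_{\lambda\to\infty}\frac{\log M_X(\lambda)}{\log\lambda}.
\]
One has $0\le e(X)\le (n-1)/4$ by \cite{Hormander}, and $e(X)$ does not decrease when $X$ is replaced by a finite cover. We say that $X$ has \emph{power growth} if $e(X)>0$.

Iwaniec and Sarnak \cite{IS} conjectured that eigenforms on compact arithmetic surfaces are bounded by $\lambda^{o(1)}$, whereas Rudnick and Sarnak \cite{RS} found arithmetic $3$-manifolds with power growth. This raised the problem of deciding which arithmetic manifolds have power growth. We refer to \cite{Morawetz}, \cite{Milicevic} and \cite{BM1} for discussions of it.

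\subsection{Power growth and distinguished eigenfunctions}
We first recall the main known results.

\begin{theorem}[\cite{RS}, \cite{Donnelly}, \cite{BM2}, \cite{BM1}]\label{thm:known}\leavevmode
\begin{itemize}
\item[(i)] There are closed hyperbolic $n$-manifolds attached to quadratic forms with $e(X)\ge 1/4$ if $n=3$, with $e(X)\ge (n-4)/4$ if $n\ge5$, and with $e(X)\ge (n-2)/4$ if $n\geq 5$ is odd.
\item[(ii)] Let $\G$ be an anisotropic semisimple group over a totally real field $F$. Suppose that $\G$ is almost simple, non-compact and non-split at a real place $v_0$, and compact at the other real places. If a Cartan involution of $\G(F_{v_0})$ is defined over $F$, then the associated congruence manifolds have power growth.
\end{itemize}
\end{theorem}

These results, like those of \cite{Milicevic} and \cite{LapidOffen}, use an $F$-subgroup that is maximal compact at $v_0$. Its periods are finite sums of point values, and they vanish outside a thin part of the spectrum. The local Weyl law then forces some of the remaining eigenfunctions to be large.

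In dimension $7$ there is a family of arithmetic manifolds for which no such subgroup exists. Let $F$ be a totally real field and let $v_0$ be a real place of $F$. Let $\G$ be a simply connected $F$-group of type $D_4$ such that
\[
\G(F_{v_0})\simeq \Spin_{7,1}(\R),\qquad \G(F_v)\ \text{is compact for every real }v\neq v_0 .
\]
The Galois action on the three outer vertices of the Dynkin diagram defines a cubic \'etale $F$-algebra $K$. One calls $\G$ \emph{trialitarian} if $K$ is a field. In this case $\G$ is anisotropic, since its Tits index at $v_0$ consists of a single outer vertex. A hyperbolic $7$-manifold is \emph{of trialitarian type} if its fundamental group is commensurable with the image of an arithmetic subgroup of such a $\G$. The $8$-dimensional representations of $\G$ determine a Brauer class over $K$, the \emph{Tits algebra} of $\G$ (see \cite{KMRT}). It is represented by a quaternion algebra $B$.

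As $K\otimes_F F_{v_0}\simeq\R\times\C$, the extension $K/F$ is not Galois, and so $\G$ has no outer automorphism over $F$. The Cartan involutions of $\Spin_{7,1}(\R)$ are outer. Hence Theorem \ref{thm:known} gives no information on these manifolds. They are known to differ from the classical ones in other respects: Bergeron and Clozel \cite{BC} showed that the congruence ones have vanishing first Betti number. To our knowledge, power growth had not been established for any of them.

\subsection{Main Theorems}
We show that power growth occurs in every trialitarian commensurability class.

\begin{thma}[Theorem \ref{thm:division} and Theorem \ref{thm:split}]\label{ThmA}
Every closed hyperbolic $7$-manifold of trialitarian type has a finite cover $X$ with
\[ e(X)\ge \tfrac14 . \]
\end{thma}

When the Tits algebra is split, we obtain a larger exponent.

\begin{thma}[Theorem \ref{thm:split}]\label{ThmB}
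Suppose that $B\simeq M_2(K)$. Then $X$ can be chosen so that
\[ M_X(\lambda)\gg \frac{\lambda}{\sqrt{\log\lambda}} \]
for infinitely many eigenvalues $\lambda$.
\end{thma}

In both theorems, the cover is obtained by intersecting with a congruence subgroup of $\G(F)$. We do not claim that the exponents are optimal. The statements concern Laplace eigenfunctions, and we do not show that these can be chosen to be Hecke eigenforms. By the Cauchy--Schwarz inequality, the same exponents hold for every orthonormal eigenbasis if the eigenvalues of $X$ have multiplicity $\lambda^{o(1)}$.

\subsection{Estimates for an exceptional theta kernel}
Let $\bH:=\Res_{K/F}\SL_1(B)$. We realize $\G\times\bH$ as a dual pair in a form $\E$ of $E_7$ whose symmetric space $\cD$ is a tube domain. For definite $\G$, this dual pair appears in the work of Gan \cite{Gan}. The theta kernel is the singular modular form $\Theta$ of weight $4$ on $\cD$, constructed by Kim \cite{Kim} over $\Q$ and by Hanzer--Savin \cite{HS} in general. We write $\|\Theta\|$ for its pointwise Petersson norm.

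Suppose that $B$ is a division algebra, so that $\G$ and $\bH$ are both anisotropic. In \S\ref{sec:kernel} we define a family of orbits $\Sigma_\eps\subset\cD$ of the real points of $\G\times\bH$, indexed by $0<\eps\le1$. Each of them is compact modulo an arithmetic subgroup.

\begin{thma}[Propositions \ref{prop:mean} and \ref{prop:max}]\label{ThmC}
Suppose that $B$ is a division algebra, and let $\eps\to0$.
\begin{itemize}
\item[(i)] For every $\delta>0$, the mean value of $\|\Theta\|^2$ on $\Sigma_\eps$ is $O_\delta(\eps^{-\delta})$.
\item[(ii)] The maximum of $\|\Theta\|^2$ on $\Sigma_\eps$ is $\gg\eps^{-4}$.
\end{itemize}
\end{thma}

Part (i) takes the place of a Rallis inner product formula. As in the work of Siegel and Weil \cite{Weil}, it is proved by unfolding a sum over rational points and comparing the result with an invariant measure. Part (ii) holds because $\Sigma_\eps$, although compact, reaches height $\eps^{-1}$ in a cusp of $\E$.

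\subsection{Sketch of the proofs of Theorems \ref{ThmA} and \ref{ThmB}}
The real points of $\bH$ have a factor $\SL_2(\C)$. The kernel $\Theta$ restricts to a function $u(x,y)$ on $\Hyp^7\times\Hyp^3$ which intertwines the two Laplacians. If $B$ is split, the Fourier coefficients of the resulting lift are finite sums of point values. Theorem \ref{ThmB} then follows by the counting argument of \cite{RS}.

If $B$ is a division algebra, there are no Fourier coefficients. We continue $u$ holomorphically in $y$ to the complex crown of $\Hyp^3$, a device that goes back to \cite{SarnakProducts}, \cite{BR} and \cite{KS}. The orbit $\Sigma_\eps$ consists of the points where $x$ is real and $y$ is at distance $\eps$ from the boundary of the crown. On it, only the eigenvalues $\lambda\ll\eps^{-2}$ contribute significantly. Let $\cA(x,\eps)$ be the integral of $\|\Theta\|^2$ over the $\bH$-orbit in $\Sigma_\eps$ lying above $x$. If $M_X(\lambda)\ll\lambda^\beta$, we obtain
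\[
\eps^{-4}\ \ll\ \max_{\Sigma_\eps}\|\Theta\|^2
\ \ll\ \eps^{-3}\sup_{x,\ \eps'\asymp\eps}\cA(x,\eps')
\ \ll\ \eps^{-3-4\beta}\sup_{\eps'\asymp\eps}\int_X\cA(x,\eps')\,dx
\ \ll\ \eps^{-3-4\beta-\delta}.
\]
The outer inequalities are Theorem \ref{ThmC}. The second is the sub-mean value property, and the third is a consequence of orthogonality on $\bH$. It follows that $\beta\ge1/4$.

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item We fix $F$, $v_0$, $K$ and a trialitarian group $\G$ as above. We put $d=[F:\Q]$ and $F_\infty=F\otimes_\Q\R$. The field $K$ has one complex place and $m:=3d-2$ real places.
\item For an $F$-group or $F$-vector space, the subscript $\infty$ denotes the set of $F_\infty$-points.
\item $\cH$ is the upper half-plane and $\mathbf e(t)=e^{2\pi i t}$.
\item In a real quadratic space of signature $(1,n)$, we let $\Hyp^n$ be one sheet of the hyperboloid $x\cdot x=1$.
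\item If $\Lambda$ is a lattice in a normed space, $\sys(\Lambda)$ is the least norm of a non-zero vector of $\Lambda$.
\item Implied constants may depend on the groups, the lattices and the form $\Theta$ fixed below. They never depend on $\eps$ or $\lambda$.
\end{itemize}

\subsection{The group $E_7$ and its tube domain}\label{subsec:E7}
Let $\mathbb O$ be the totally definite octonion algebra over $F$. Let $\E$ be the simply connected group of type $E_7$ attached to the Jordan algebra $H_3(\mathbb O)$ of Hermitian $3\times3$ matrices. It is the base change to $F$ of the group studied in \cite{Baily}. It is split at the finite places and Hermitian at the real places.

Let $(W,\langle\,,\rangle)$ be its symplectic representation of dimension $56$. Let $\cC\subset W\setminus\{0\}$ be the cone of highest weight vectors, and let $\Y=\mathbb P(\cC)$, a flag variety of dimension $27$. The set $\Y(F)$ is Zariski dense and $\E(F)$ acts on it transitively. A \emph{cusp} is a vector $\omega\in\cC(F)$. The stabilizer of its line is a parabolic subgroup $P$, whose Lie algebra $\fp$ has abelian nilradical $\fn\simeq H_3(\mathbb O)$.

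For a real place $v$, the symmetric space $\cD_v$ of $\E(F_v)$ is an open orbit in $\Y(\C)$. Let $\tilde\cD_v\subset\cC(\C)$ be the cone over it, and put $\cD=\prod_v\cD_v$ and $\tilde\cD=\prod_v\tilde\cD_v$. For $Z\in\tilde\cD$ and $\omega\in\cC(F_\infty)$, the numbers
\[
\nu(Z):=\prod_v|\langle Z_v,\overline Z_v\rangle|,\qquad
\hgt_\omega(Z):=\frac{\nu(Z)}{\prod_v|\langle Z_v,\omega_v\rangle|^2}
\]
are finite and positive. A cusp $\omega$, together with a rational origin, identifies $\cD$ with the tube $\fn_\infty+i\Omega$ over the cone $\Omega$ of totally positive definite elements. We denote this coordinate by $Z^\omega$. For $p$ in the identity component of $P_\infty$, one has
\begin{equation}\label{eq:Paction}
\im (pZ)^\omega=\Ad(p)\im Z^\omega .
\end{equation}

The modulus character of $P(F_v)$ is the $18$th power of the absolute value of its character on $\omega$. Hence there is a positive $\E_\infty$-invariant integral $\oint$ on the functions on $\cC(F_\infty)$ that are even and homogeneous of degree $-18$ in each $\omega_v$.

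\subsection{The singular modular form}
A \emph{modular form of weight $4$} for a congruence subgroup $\Gamma\subset\E(F)$ is a $\Gamma$-invariant holomorphic function $\Theta$ on $\tilde\cD$ which is homogeneous of degree $-4$ in each $Z_v$. The function $\|\Theta\|^2:=|\Theta|^2\nu^4$ descends to $\Gamma\backslash\cD$. At a cusp $\omega$ there is a Fourier expansion
\begin{equation}\label{eq:Fourier}
\Theta_\omega(Z):=\Theta(Z)\prod_v\langle Z_v,\omega\rangle^4=\sum_{T\in\Lambda}a(T)\,\mathbf e\bigl(T(Z^\omega)\bigr),
\qquad \|\Theta\|^2=|\Theta_\omega|^2\hgt_\omega^4 .
\end{equation}
Here $\Lambda\subset\fn^*(F)$ is a lattice in $\fn^*_\infty$, and the pairing includes the sum over the real places. The coefficient $a(T)$ vanishes unless $T\ge0$ on $\Omega$, and it is bounded by a power of $1+\|T\|$.

\begin{theorem}[\cite{Kim} for $F=\Q$, \cite{HS} in general]\label{thm:Theta}
There is a modular form $\Theta$ of weight $4$ on $\cD$ whose Fourier expansions are supported on the $T$ of rank at most $1$, and such that $a(0)\ne0$ at some cusp.
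\end{theorem}

\begin{remark}\label{rem:Wallach}
The result of \cite{HS} is phrased representation-theoretically: the residues of the Siegel Eisenstein series of $\E$ at its second largest pole realize the cosocle of the degenerate principal series. By \cite{Sahi}, at each real place this cosocle contains the scalar lowest weight module of weight $4$. One takes for $\Theta$ a lowest weight vector.

The weight $4$ is the first non-zero point of the Wallach set. In tube coordinates, the rank condition says that $\Theta_\omega$ is annihilated by the $2\times2$ minors of $\partial/\partial Z_v^\omega$. This system of equations is invariant under the weight $4$ action of $\E(F_v)$ (see \cite[Chapter XIII]{FK}). It is therefore satisfied by $Z\mapsto\Theta(gZ)$ for every $g\in\E_\infty$.
\end{remark}

\subsection{The dual pair}\label{subsec:pair}
We begin over $\overline F$. Let $U=U_1\oplus U_2\oplus U_3$, where $U_i$ has basis $a_i,b_i$, and let $A$ be a $3$-dimensional space. Under $\SL(U)\times\SL(A)$ one has
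\begin{align*}
\mathfrak e_7&=\mathfrak{sl}(U)\oplus\mathfrak{sl}(A)\oplus(\wedge^2U\otimes A^*)\oplus(\wedge^2U^*\otimes A),\\
W&=\wedge^3U\oplus(U\otimes A)\oplus(\wedge^5U\otimes A^*).
\end{align*}
The last two summands of $\mathfrak e_7$ act on $\wedge^3U$ by exterior multiplication and by contraction. The connected centralizer of $\prod_i\SL(U_i)$ is $\Spin_8$. Its Lie algebra is spanned by $\mathfrak{sl}(A)$, the traceless block scalar matrices, and the spaces $\wedge^2U_i\otimes A^*$ and $\wedge^2U_i^*\otimes A$. The kernel of $\Spin_8\times\SL_2^3\to E_7$ is a diagonally embedded copy of the centre of $\Spin_8$.

For $\{i,j,k\}=\{1,2,3\}$, we can also write
\begin{equation}\label{eq:W}
W=(V_i\otimes U_i)\oplus S_i,\qquad V_i=V_i'\oplus V_i'' .
\end{equation}
Here $V_i=\wedge^2(U_j\oplus U_k)\oplus A\oplus A^*$ is a quadratic space of dimension $12$, the connected centralizer of $\SL(U_i)$ is $\Spin(V_i)$, and $S_i$ is a half-spin representation. Moreover $V_i''=U_j\otimes U_k$, and its orthogonal complement $V_i'$ is one of the three $8$-dimensional representations of $\Spin_8$.

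\begin{proposition}\label{prop:embedding}
The Tits algebra of $\G$ is represented by a quaternion algebra $B$ over $K$, split at all real places, with the following properties.
\begin{enumerate}
\item For $\bH=\Res_{K/F}\SL_1(B)$, there is an $F$-homomorphism $\G\times\bH\to\E$ which is a form of the one above.
\item At a real place of $K$, the corresponding decomposition \eqref{eq:W} is defined over $\R$. After scaling the form, the signatures of $V'$ and $V''$ are $(1,7)$ and $(1,3)$ above $v_0$, and $(0,8)$ and $(2,2)$ elsewhere.
\end{enumerate}
\end{proposition}

\begin{proof}
The split group of type $E_7$ contains a copy of $S_3$, coming from the permutations of the three diagonal idempotents of the split Albert algebra. It normalizes $\Spin_8\times\SL_2^3$, permutes the factors $\SL_2$, and maps isomorphically onto $\mathrm{Out}(\Spin_8)$. Twist by the homomorphism $\mathrm{Gal}(\overline F/F)\to S_3$ defining $K$. We obtain a form of $E_7$ containing $\mathbf M=(\G_K\times\bH_K)/\mathbf Z$, where $\bH_K=\Res_{K/F}\SL_2$, the group $\G_K$ is an inner form of $\G$, and $\mathbf Z$ is its centre. Consider the central extension
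\[
1\to\mathbf Z\to\mathbf M\to\G_K/\mathbf Z\times\bH_K/\mathbf Z\to1 .
\]
Let $\xi\in H^1(F,\G_K/\mathbf Z)$ be a class defining $\G$. The map $H^1(F,\bH_K/\mathbf Z)\to H^2(F,\mathbf Z)$ is surjective by \cite[Theorem 6.20]{PR}. Thus some pair $(\xi,\xi')$ lifts to $H^1(F,\mathbf M)$.

Twisting by such a lift gives a homomorphism $\G\times\bH\to\E'$, where $\bH=\Res_{K/F}\SL_1(B)$ for a quaternion algebra $B$. The group $\E'$ is a twist of the split simply connected group by a cocycle with values in that group. Hence $W$ is defined over $F$, and $\E'$ is split at all finite places by \cite[Theorem 6.4]{PR}. As $V_i'\otimes U_i\subset W$ is defined over the $i$-th conjugate of $K$, the algebra $B$ represents the Tits algebra of $\G$.

Fix a real place of $K$, lying over $v$. The representation $V'$ of $\G(F_v)$ is real, so $B$ splits at this place and \eqref{eq:W} is defined over $\R$. Since the half-spin representation $S$ is real, the signature of $V$ is $(6,6)$ or, up to sign, $(2,10)$. The subspace $V'$ contains a definite subspace of dimension $7$, which rules out $(6,6)$. This proves (2), and shows that $\E'(F_v)$ is not split. The only other real form of $E_7$ with a real representation of dimension $56$ is the Hermitian one. So $\E'$ and $\E$ are isomorphic at all places, and $\E'\simeq\E$ by the Hasse principle for adjoint groups \cite[Theorem 6.22]{PR}.
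\end{proof}

\subsection{The open orbit}\label{subsec:orbit}
Put
\[
\omega_0:=(a_1+b_2)\wedge(a_2+b_3)\wedge(a_3+b_1)\in\cC(\overline F).
\]
For $\omega\in W$, let $\fd(\omega)$ be Cayley's hyperdeterminant of the component of $\omega$ in $U_1\otimes U_2\otimes U_3$. It is a quartic form invariant under $\G\times\bH$. The component of $\omega_0$ is $a_1\wedge a_2\wedge a_3+b_1\wedge b_2\wedge b_3$, so that $\fd(\omega_0)\ne0$.

\begin{lemma}\label{lem:orbit}
The $(\G\times\bH)$-orbit $\Y^\circ$ of the line of $\omega_0$ is open in $\Y$. If $B$ is a division algebra, then $\Y(F)\subset\Y^\circ$.
\end{lemma}

\begin{proof}
Let $\Pi\subset U$ be the $3$-plane of $\omega_0$. The traceless block diagonal matrices surject onto $\mathrm{Hom}(\Pi,U/\Pi)$. Indeed, the diagonal matrices give its three diagonal entries, and the six maps $a_i\mapsto b_i$, $b_i\mapsto a_i$ give the others. Contracting $\omega_0$ with the lines $\wedge^2U_i^*$ gives a basis of $\Pi$. The lines $\wedge^2U_i$ map to a basis of $\wedge^2(U/\Pi)$, so their products with $\omega_0$ are independent. The tangent space of the orbit therefore has dimension $9+9+9=27$.

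Suppose that $B$ is a division algebra. Then $\G\times\bH$ has no non-trivial cocharacter over $F$. By Kempf's theorem \cite[\S4]{Kempf}, every vector of $W(F)$ has a closed orbit. Choose $\omega_1\in\cC(F)$ above $\Y^\circ$. Since $\Y^\circ$ is dense, the map $p\mapsto p(t\omega_1)$ embeds the algebra of invariant regular functions on $\cC\cup\{0\}$ into $\overline F[t]$. The image contains $t^4$, so $\overline F[t]$ is integral over it. Consequently, for any $\omega\in\cC(F)$ there is $t\in\overline F$ such that all invariants agree at $\omega$ and $t\omega_1$. Both orbits are closed, hence they are equal.
\end{proof}

Let $\omega\in\cC(\overline F)$ lie above $\Y^\circ$, and let $\fp\supset\fn$ be the Lie algebras attached to its line. The component of $\omega$ in $V_i\otimes U_i$ is a map $U_i^*\to V_i$. We denote its image by $\ell_i$, and the projections of $\ell_i$ to $V_i'$ and $V_i''$ by $\ell_i'$ and $\ell_i''$. We also set
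\[
\fc_i:=\wedge^2\ell_i\subset\mathfrak{so}(V_i),\qquad \cT_i:=[\fp,\fc_i].
\]

\begin{lemma}\label{lem:structure}\leavevmode
\begin{enumerate}
\item $\ell_i$ is a totally isotropic plane, and $\ell_i'$, $\ell_i''$ are non-degenerate planes.
\item Write $\Spin(\ell_i'\oplus\ell_i'')=\SL_2\times\SL(\ell_i)$, and let $P_1$ be the Borel subgroup of the first factor that stabilizes $\ell_i$. Then $P_1$ stabilizes the line of $\omega$. The stabilizer $D$ of $\omega$ in $\SL(\ell_i)\times\SL(U_i)$ projects isomorphically onto $\SL(\ell_i)$.
\item A positive coroot of $P_1$ acts on $\fn$ with weights $0,1,2$, and $\cT_i$ is the sum of the weight spaces of weights $1$ and $2$. Moreover, $\cT_1+\cT_2+\cT_3=\fn$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\omega=\omega_0$ and, by cyclic symmetry, $i=3$. Then $\ell_3=(a_1+b_2)\wedge\langle a_2,b_1\rangle$, and
\[
\ell_3'=\langle a_1\wedge b_1,\ a_2\wedge b_2\rangle,\qquad \ell_3''=\langle a_1\wedge a_2,\ b_1\wedge b_2\rangle .
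\]
This proves (1). The two factors in (2) are $\SL(\langle a_1,b_2\rangle)$ and $\SL(\langle a_2,b_1\rangle)$. The group $P_1$ is the stabilizer of the line of $a_1+b_2$, so it stabilizes the line of $\omega_0$. Identify $\langle a_2,b_1\rangle$ with $U_3$ by $a_2\mapsto b_3$, $b_1\mapsto a_3$. The resulting diagonal $\SL_2$ fixes $\omega_0$. It is the whole stabilizer of the component of $\omega_0$ in $\ell_3\otimes U_3$, hence it equals $D$.

For (3), note that $\fc_3$ is the nilradical of the Lie algebra of $P_1$. Use the maximal torus of $\SL(U)$ defined by the basis
\[ a_1+b_2,\quad a_1,\quad a_2+b_3,\quad a_2,\quad a_3+b_1,\quad a_3, \]
together with one of $\SL(A)$. Then $\fc_1,\fc_2,\fc_3$ are root spaces in $\fn$ for three mutually orthogonal roots. We may thus identify $\fn$ with $H_3(\mathbb O)\otimes\overline F$ in such a way that $\fc_i$ is the $i$-th diagonal entry. The coroot grading is then the Peirce decomposition, and $\cT_i$ consists of the matrices supported on the $i$-th row and column. Any other positive coroot of $P_1$ is conjugate to this one under $P_1$, which preserves $\cT_3$.
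\end{proof}

\section{The theta kernel}\label{sec:kernel}

We fix a cusp $\omega$ as follows. If $B$ is a division algebra, it is arbitrary. If $B$ is split, it spans the highest weight line of $\bH=\Res_{K/F}\SL_2$ in $U_1\otimes U_2\otimes U_3$. Translating the form of Theorem \ref{thm:Theta} by $\E(F)$, we may assume that $a(0)\ne0$ at $\omega$. Choose torsion-free congruence subgroups $\Gamma_G\subset\G(F)$ and $\Gamma_H\subset\bH(F)$ fixing $\Theta$, and put
\[
X:=\Gamma_G\backslash\Hyp^7,\qquad [\bH]:=\Gamma_H\backslash\bH_\infty .
\]
Any manifold in the commensurability class of $\G$ has a finite cover which also covers $X$. So it is enough to prove Theorems \ref{ThmA} and \ref{ThmB} for $X$.

\subsection{Restriction to the dual pair}
Consider \eqref{eq:W} at a real place of $K$ above $v$. The corresponding $\SL_2(\R)$ is a root subgroup, so it is conjugate to the one acting on the last diagonal entry of the tube domain. The block diagonal part of the tube domain then becomes the set of lines spanned by
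\[
z\otimes(\tau,1),\qquad \tau\in\cH,
\]
where $z$ runs through one component of $\{z\in V_\C: z\cdot z=0,\ z\cdot\bar z>0\}$. On these vectors, $|\langle Z_v,\overline Z_v\rangle|$ is a constant multiple of $(z\cdot\bar z)\im\tau$.

If $v\neq v_0$, we take $z\in V''_\C$. This gives a holomorphic map $\cH^3\to\tilde\cD_v$,
\[ (\tau_1,\tau_2,\tau_3)\mapsto(\tau_1,1)\otimes(\tau_2,1)\otimes(\tau_3,1), \]
whose image is fixed pointwise by $\G(F_v)$.

From now on, $V=V'\oplus V''$ refers to the real place of $K$ above $v_0$, which we label by $i=3$. We have $\Hyp^7\subset V'$ and $\Hyp^3\subset V''$. The \emph{crown} of $\Hyp^3$ is the open subset $\Xi$ of the complex quadric $\{\eta\in V''_\C:\eta\cdot\eta=1\}$ formed by the points
\begin{equation}\label{eq:crown}
\eta=(\sin\eps)\,y+i(\cos\eps)\,w,\qquad y\in\Hyp^3,\quad w\cdot y=0,\quad w\cdot w=-1,\quad 0<\eps\le\tfrac\pi2 .
\end{equation}
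For $x\in\Hyp^7$, the vector $z=x+i\eta$ satisfies $z\cdot z=0$ and $z\cdot\bar z=2\sin^2\eps$. We choose the sheets so that it lies in the component above. Taking $(x+i\eta)\otimes(\tau,1)$ at $v_0$, we obtain a map
\[
Z:\Hyp^7\times\Xi\times\cH^m\to\tilde\cD ,
\]
holomorphic in the last two variables. We abbreviate $Z(x,\eta,(i,\dots,i))$ to $Z(x,\eta)$, and define
\[
u(x,\eta;h):=\Theta\bigl(h\,Z(x,\eta)\bigr),\qquad x\in X,\ \eta\in\Xi,\ h\in[\bH].
\]
For $h'\in\SL_2(\C)\subset\bH_\infty$, we have $u(x,h'\eta;h)=u(x,\eta;hh')$.

\begin{lemma}\label{lem:wave}
On $\Hyp^7\times\Hyp^3$, we have $(\Delta_x+9)\,u(x,y;h)=(\Delta_y+1)\,u(x,y;h)$.
\end{lemma}

\begin{proof}
Fix $h$ and all the variables $\tau$. Then $\Theta$ restricts to a function of $z$ on an open part of the null cone of $V_\C$, homogeneous of degree $-4$. One of the equations of Remark \ref{rem:Wallach} is the wave equation in the upper $2\times2$ block. So this function is harmonic on a flat section of the cone. The sections have dimension $10$, and $-4=1-\frac{10}2$. By conformal covariance, the function is annihilated by the conformal Laplacian of every section (\emph{cf.} \cite{KO}).

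We use the section $\{x+iy: x\cdot x=y\cdot y=1\}$, where $x\in V'_\C$ and $y\in V''_\C$. On its real form $\Hyp^7\times\Hyp^3$, the induced metric is $-g_{\Hyp^7}+g_{\Hyp^3}$, of scalar curvature $42-6=36$. The conformal Laplacian is therefore $-\Delta_x+\Delta_y-\frac{8}{36}\cdot36$.
\end{proof}

Fix a pair $(y_0,w_0)$ as in \eqref{eq:crown}, and put $\eta_\eps=(\sin\eps)y_0+i(\cos\eps)w_0$. We let $\Sigma_\eps\subset\cD$ be the image of the set of all $hZ(x,\eta_\eps)$, with $x\in\Hyp^7$ and $h\in\bH_\infty$. It is an orbit of $\G_\infty\times\bH_\infty$. As $\SL_2(\C)$ acts transitively on the pairs $(y,w)$, it does not depend on $(y_0,w_0)$.

\subsection{The spectral expansion}
Until the end of \S\ref{sec:division}, we assume that $B$ is a division algebra. Then $[\bH]$ is compact, and we can define
\begin{equation}\label{eq:A}
\cA(x,\eps):=\int_{[\bH]}\|\Theta\|^2\bigl(hZ(x,\eta_\eps)\bigr)\,dh
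=c\,(\sin\eps)^8\int_{[\bH]}|u(x,\eta_\eps;h)|^2\,dh ,
\end{equation}
where $c>0$ is a constant. Let $u_\lambda$ be the projection of $u$, in the variable $x$, to the eigenspace of eigenvalue $\lambda=9+t^2$. The following is an instance of Gutzmer's formula (see \cite{Faraut}).

\begin{proposition}\label{prop:Gutzmer}
If $u_\lambda\neq0$, then $\lambda\ge8$. For $0<\eps\le1$, we have
\[
\cA(x,\eps)=c\,(\sin\eps)^8\sum_{\lambda\geq 8}\Phi_\lambda(\eps)\int_{[\bH]}|u_\lambda(x,y_0;h)|^2\,dh,
\qquad
\Phi_\lambda(\eps):=\frac{\sinh((\pi-2\eps)t)}{t\,\sin2\eps}.
\]
\end{proposition}

\begin{proof}
Fix $x$. For $\eta,\eta'\in\Xi$, consider
\[
k(\eta,\eta')=\int_{[\bH]}u_\lambda(x,\eta;h)\,\overline{u_{\lambda'}(x,\eta';h)}\,dh .
\]
It is holomorphic in $\eta$, antiholomorphic in $\eta'$, and invariant under $\SL_2(\C)$. On $\Hyp^3\times\Hyp^3$ it is thus a bounded function of the distance $r$. By Lemma \ref{lem:wave}, it is an eigenfunction with eigenvalue $\lambda-8$ in the first variable and $\lambda'-8$ in the second. The two Laplacians agree on functions of the distance, so $k=0$ if $\lambda\ne\lambda'$. If $\lambda=\lambda'$, then
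\[
k(y,y')=k(y_0,y_0)\,\frac{\sin tr}{t\sinh r},
\]
and boundedness forces $k=0$ or $t^2\ge-1$.

Put $\eta(\zeta)=(\cosh\zeta)y_0+(\sinh\zeta)w_0$, which lies in $\Xi$ for $|\im\zeta|<\pi/2$. By analytic continuation, $k(\eta(\zeta),\eta(\zeta'))$ is given by the same formula with $r=\zeta-\overline{\zeta'}$. Taking $\zeta=\zeta'=i(\frac\pi2-\eps)$ gives $k(\eta_\eps,\eta_\eps)=\Phi_\lambda(\eps)k(y_0,y_0)$. Finally, $u(\cdot,\eta_\eps;\cdot)$ is smooth on the compact manifold $X\times[\bH]$, so its eigenfunction expansion converges uniformly.
\end{proof}

\begin{corollary}\label{cor:compare}
Suppose that $M_X(\lambda)\ll\lambda^\beta$ for $\lambda\ge8$, where $\beta\ge0$. Then, for $0<\eps\le1$,
\[
\sup_{x\in X}\cA(x,\eps)\ll\eps^{-4\beta}\int_X\cA(x,\eps/2)\,dx .
\]
\end{corollary}

\begin{proof}
For each $h$, the function $x\mapsto u_\lambda(x,y_0;h)$ is an eigenfunction on $X$. Hence
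\[
\int_{[\bH]}|u_\lambda(x,y_0;h)|^2dh\ll\lambda^{2\beta}\int_X\int_{[\bH]}|u_\lambda(x',y_0;h)|^2\,dh\,dx' .
\]
For $t\ge0$ we have $0<\Phi_\lambda(\eps)\le e^{-\eps t}\Phi_\lambda(\eps/2)$. For each of the finitely many eigenvalues in $[8,9)$, we have $0<\Phi_\lambda(\eps)\ll\Phi_\lambda(\eps/2)$. Thus $\lambda^{2\beta}\Phi_\lambda(\eps)\ll\eps^{-4\beta}\Phi_\lambda(\eps/2)$ uniformly in $\lambda\geq 8$, and we conclude by Proposition \ref{prop:Gutzmer}.
\end{proof}

\subsection{The orbits as translates}\label{subsec:boost}
Given $x_0\in\Hyp^7$, let $b(R)\in\Spin(V)(\R)$ be the one-parameter subgroup which multiplies $x_0\mp w_0$ by $e^{\pm R}$ and fixes $\langle x_0,w_0\rangle^\perp$. If $\cosh R=1/\sin\eps$ and $R\ge0$, then
\[
x_0+i\eta_\eps=\sin\eps\cdot b(R)(x_0+iy_0).
\]
Writing $Z_0:=Z(x_0,y_0)$, we find that in $\cD$
\begin{equation}\label{eq:boost}
\Sigma_\eps=(\G_\infty\times\bH_\infty)\,b(R)\,Z_0,\qquad e^R\asymp\eps^{-1}.
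\end{equation}

\section{The mean square of the theta kernel}

In this section, we prove Theorem \ref{ThmC}(i).

\begin{proposition}\label{prop:mean}
For every $\delta>0$ and $0<\eps\le1$, we have $\int_X\cA(x,\eps)\,dx\ll_\delta\eps^{-\delta}$.
\end{proposition}

\begin{proof}
Put $L=\G_\infty\times\bH_\infty$ and $\Gamma_L=\Gamma_G\times\Gamma_H$. By \eqref{eq:boost}, the integral to be bounded is a constant multiple of $\int_{\Gamma_L\backslash L}\|\Theta\|^2(g\,b(R)Z_0)\,dg$.

\emph{Step 1: Majorization by an Eisenstein series.}
Let $\Gamma\subset\E(F)$ be a congruence subgroup fixing $\Theta$ and containing the image of $\Gamma_L$. Choose cusps $\omega_1,\dots,\omega_k$ representing $\Gamma\backslash\Y(F)$, and let $\Gamma_j\subset\Gamma$ be the stabilizer of the line of $\omega_j$. The series
\[
\mathcal E(Z,s)=\sum_{j}\sum_{\gamma\in\Gamma/\Gamma_j}\hgt_{\gamma\omega_j}(Z)^s
\]
converges locally uniformly for $s>9$, by Godement's criterion. The quotient $\Gamma\backslash\cD$ is covered by finitely many Siegel sets. On each of them, for the corresponding cusp $\omega'$, the function $\Theta_{\omega'}$ is bounded and $\hgt_{\omega'}\gg1$. By \eqref{eq:Fourier}, we get $\|\Theta\|^2\ll_s\mathcal E(\cdot,s)$ on $\cD$. It therefore suffices to bound
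\[
\Psi(Z):=\int_{\Gamma_L\backslash L}\mathcal E(gZ,s)\,dg ,
\]
which is finite because $\Gamma_L\backslash L$ is compact.

\emph{Step 2: Unfolding.}
For $\xi\in\cC(F_\infty)$, write $|\fd|(\xi)=\prod_v|\fd(\xi_v)|$, and set
\[ \mathcal P(Z,\xi)=\hgt_\xi(Z)\,|\fd|(\xi)^{1/2}. \]
This function depends only on the image of $\xi$ in $\Y(F_\infty)$. It is continuous, positive on $\Y^\circ(F_\infty)$, and invariant under the diagonal action of $L$. By Lemma \ref{lem:orbit}, all the cusps lie above $\Y^\circ$. So we can write
\[
\mathcal E(Z,s)=\int_{\Y^\circ(F_\infty)}\mathcal P(Z,\xi)^s\,d\mu(\xi)
\]
for a $\Gamma_L$-invariant positive atomic measure $\mu$, depending on $s$. Averaging over $\Gamma_L\backslash L$ gives the same expression for $\Psi(Z)$, with an $L$-invariant measure $\bar\mu$ in place of $\mu$. This measure is locally finite, as $\Psi(Z)<\infty$.

The set $\Y^\circ(F_\infty)$ is a finite union of open $L$-orbits. On each of them, an invariant Radon measure is unique up to a scalar, and $f\mapsto\oint f\,|\fd|^{-9/2}$ defines one. We deduce that
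\[
\Psi(Z)\ll_s\oint\hgt_\xi(Z)^s\,|\fd|(\xi)^{(s-9)/2}
\le\Bigl(\sup_\xi\mathcal P(Z,\xi)\Bigr)^{s-9}\oint\hgt_\xi(Z)^9 .
\]

\emph{Step 3: Conclusion.}
The last integral is independent of $Z$, since $\oint$ is invariant under $\E_\infty$, which is transitive on $\cD$. By compactness of $\Y(F_\infty)$, we have $\hgt_\xi(Z_0)\asymp\prod_v\|\xi_v\|^{-2}$. The operator norm of $b(R)$ on $W$ is $O(e^R)$. Hence
\[
\mathcal P(b(R)Z_0,\xi)\ll\frac{\|\xi_{v_0}\|^2}{\|b(-R)\xi_{v_0}\|^2}\ll e^{2R}\ll\eps^{-2}.
\]
The choice $s=9+\delta/2$ gives the result.
\end{proof}

\section{Large values of the theta kernel}

We now prove Theorem \ref{ThmC}(ii). We shall exhibit points of $\Sigma_\eps$ of height $\asymp\eps^{-1}$ at the cusp $\omega$. Their imaginary parts are very unbalanced, so some care is needed to ensure that the constant term dominates the expansion \eqref{eq:Fourier}. We let $P_\infty$ act on $\fn^*_\infty$ on the right, by $Tp=T\circ\Ad(p)$.

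\subsection{Points of large height}
By Lemma \ref{lem:orbit}, the results of Lemma \ref{lem:structure}, with $i=3$, apply to the image of $\omega$ at $v_0$. All the objects there are defined over $\R$, and we drop the index $3$. The isotropic plane $\ell$ is the graph of an anti-isometry $\ell'\to\ell''$ between non-degenerate planes. Neither of them is positive definite, as $V'$ and $V''$ are Lorentzian. So both have signature $(1,1)$.

Choose $x_0\in\Hyp^7\cap\ell'$. Let $w_0\in\ell''$ be the vector such that $x_0-w_0\in\ell$, and let $y_0\in\Hyp^3\cap\ell''$ be orthogonal to $w_0$. We use these vectors in \S\ref{subsec:boost}. The element $b(R)$ lies in $\Spin(\ell'\oplus\ell'')=\SL_2\times\SL(\ell)$, and we write
\[ b(R)=(\alpha_1(R),\alpha_2(R)). \]
The plane $\ell$ is spanned by $x_0-w_0$ and a vector of $\langle x_0,w_0\rangle^\perp$. It is therefore stable under $b(R)$, with eigenvalues $e^R$ and $1$. It follows that $\alpha_1(R)\in P_1$ is the value of a positive coroot at $e^{R/2}$, and that
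\begin{equation}\label{eq:scale}
\alpha_1(R)\,\omega=e^{R/2}\omega .
\end{equation}
We identify $\SL(\ell)$ with $\SL_2(\R)$ so that $\alpha_2(R)=\mathrm{diag}(e^{R/2},e^{-R/2})$. The first basis vector is then $x_0-w_0$. Put $n(s)=\left(\begin{smallmatrix}1&0\\ s&1\end{smallmatrix}\right)$. For $g\in\SL(\ell)$, we denote by $\hat g$ its lift to $D$.

\begin{lemma}\label{lem:points}
There are $s_0>0$ and a compact set $\mathcal K\subset\SL(\ell)$ with the following property. For $|s|\le s_0$ and $\cosh R=1/\sin\eps$, $R\geq0$, there is $k\in\mathcal K$ such that
\[
p:=\alpha_1(R)\,\hat n(s)\,\hat\alpha_2(R)\,\hat k\in P_\infty
\]
satisfies $pZ_0\in\Sigma_\eps$ and $\hgt_\omega(pZ_0)=e^R\hgt_\omega(Z_0)$.
\end{lemma}

\begin{proof}
Let $A_2$ be the group of simultaneous boosts of $\ell'$ and $\ell''$, matched by the anti-isometry. It is a one-parameter subgroup of $\SL(\ell)$ lying in the image of $\G_\infty\times\bH_\infty$. It does not fix the line of $x_0-w_0$, because $x_0$ is not a null vector. So for small $s$, there is $a(s)\in A_2$ such that $b_s:=n(s)^{-1}a(s)$ is upper triangular, and $a(s)$ depends continuously on $s$. We obtain
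\[
a(s)\alpha_2(R)=n(s)\alpha_2(R)k,\qquad k=\alpha_2(-R)\,b_s\,\alpha_2(R),
\]
and $k$ stays in a compact set for $R\ge0$. For this $k$, we have $p=a(s)b(R)h$, where $h$ is in the factor $\SL_2(\R)$ of $\bH(F_{v_0})$. As $h$ commutes with $\Spin(V)$, \eqref{eq:boost} shows that $pZ_0\in\Sigma_\eps$. The formula for the height follows from \eqref{eq:scale}, since $D$ fixes $\omega$.
\end{proof}

\subsection{Two Diophantine lemmas}
The next lemma uses the fact that $K$ is a field.

\begin{lemma}\label{lem:Liouville}
For $R\ge0$, we have $\sys\bigl(\Lambda\,\alpha_1(R)\bigr)\gg e^{R/(6d)}$.
\end{lemma}

\begin{proof}
The space $\cT=\cT_3$ is defined over the real embedding of $K$ above $v_0$, and its conjugates over $F$ are $\cT_1,\cT_2,\cT_3$. They span $\fn$, by Lemma \ref{lem:structure}(3). Hence a non-zero $T\in\Lambda$ takes a non-zero value on some member of a fixed $K$-basis of $\cT$. This value is an element of $K$ with bounded denominator, all of whose conjugates are $O(\|T\|)$. Taking its norm to $\Q$ gives $\|T|_\cT\|\gg\|T\|^{1-3d}$ at $v_0$. By Lemma \ref{lem:structure}(3) again,
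\[
\|T\alpha_1(R)\|\gg\|T\|+e^{R/2}\|T|_\cT\|\gg\|T\|+e^{R/2}\|T\|^{1-3d}\ge e^{R/(6d)} .\qedhere
\]
\end{proof}

The following is a standard consequence of the non-divergence of unipotent flows.

\begin{lemma}\label{lem:KM}
Let $\SL_2(\R)$ act linearly, on the right, on a finite-dimensional Euclidean space $\mathcal V$, and let $s_0>0$. There is $c_0>0$ such that, for every lattice $\Lambda'\subset\mathcal V$ and every $R\ge0$, some $|s|\le s_0$ satisfies
\[
\sys\bigl(\Lambda'\,n(s)\alpha_2(R)\bigr)\ge c_0\sys(\Lambda').
\]
\end{lemma}

\begin{proof}
After rescaling, assume that $\sys(\Lambda')=1$. Let $\varpi\ne0$ be the exterior product of some vectors of $\Lambda'$. By Minkowski's theorem, $\|\varpi\|\gg1$. The dual of the exterior power containing $\varpi$ is spanned by the vectors $n(s)v$, with $|s|\le s_0$ and $v$ a highest weight vector. Such a $v$ is not contracted by $\alpha_2(R)$. Therefore
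\[
\sup_{|s|\le s_0}\|\varpi\,n(s)\alpha_2(R)\|\gg\|\varpi\|\gg1 .
\]
The coordinates of $\varpi\,n(s)\alpha_2(R)$ are polynomials in $s$ of bounded degree. By \cite[Proposition 3.2 and Theorem 5.2]{KM}, these two properties imply that the set of $|s|\le s_0$ with $\sys(\Lambda'n(s)\alpha_2(R))<c_0$ has measure $O(c_0^\kappa)$, for some $\kappa>0$ and uniformly in $\Lambda'$ and $R$. It is enough to take $c_0$ small.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:max}
For all sufficiently small $\eps$, we have $\max_{\Sigma_\eps}\|\Theta\|^2\gg\eps^{-4}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:KM} to the action of $D$ on $\fn^*_\infty$ and to the lattice $\Lambda\alpha_1(R)$. Let $p$ be the element attached by Lemma \ref{lem:points} to the resulting $s$. By Lemma \ref{lem:Liouville}, every non-zero $T\in\Lambda$ satisfies $\|Tp\|\gg e^{R/(6d)}$. We also have $\|T\|\ll e^{CR}\|Tp\|$ for some constant $C$. Hence there is $\kappa>0$ such that
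\[
\|Tp\|\gg e^{\kappa R}+\|T\|^\kappa .
\]
If $T\ge0$ on $\Omega$, then so is $Tp$. By \eqref{eq:Paction},
\[
T\bigl(\im(pZ_0)^\omega\bigr)=(Tp)\bigl(\im Z_0^\omega\bigr)\gg\|Tp\| .
\]
As the coefficients $a(T)$ grow at most polynomially, the terms of \eqref{eq:Fourier} with $T\ne0$ contribute $o(1)$ when $R\to\infty$. We conclude that
\[
\|\Theta\|^2(pZ_0)=|a(0)+o(1)|^2\,e^{4R}\hgt_\omega(Z_0)^4\gg\eps^{-4}.\qedhere
\]
\end{proof}

\section{The case of a division algebra}\label{sec:division}

It remains to pass from a single value of $\Theta$ to its integral over $[\bH]$.

\begin{lemma}\label{lem:submean}
For all sufficiently small $\eps$, all $x\in X$ and all $h\in\bH_\infty$, we have
\[
\|\Theta\|^2\bigl(hZ(x,\eta_\eps)\bigr)\ll\eps^{-3}\sup_{\eps/2\le\eps'\le2\eps}\cA(x,\eps') .
\]
\end{lemma}

\begin{proof}
The function $f(\eta,\tau)=\Theta(hZ(x,\eta,\tau))$ is holomorphic on $\Xi\times\cH^m$. As $\eps\to0$, the point $\eta_\eps$ tends to the point $iw_0$ of the complex quadric $\eta\cdot\eta=1$. Near $iw_0$, the quadric has smooth real coordinates $(w,q)$, given by
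\[
\eta=q+i\sqrt{1-q\cdot q}\;w,\qquad w\cdot w=-1,\quad q\in w^\perp .
\]
In the notation of \eqref{eq:crown}, with $\eps'$ in place of $\eps$, we have $q=(\sin\eps')y$. So Lebesgue measure on the quadric is comparable to $\eps'^2\,d\eps'\,dy\,dw$. Here $dy\,dw$ is the invariant measure on the unit tangent bundle of $\Hyp^3$.

Fix a small $c_1>0$, and let $\mathcal B$ be the ball of radius $c_1\eps$ around $\eta_\eps$ in a fixed holomorphic chart at $iw_0$. On $\mathcal B$, the vector $q$ is within $O(c_1\eps)$ of $(\sin\eps)y_0$. Thus $\mathcal B\subset\Xi$, and its points have $\eps/2\le\eps'\le2\eps$ and $(y,w)$ in a fixed compact set. Apply the sub-mean value inequality on the product of $\mathcal B$, whose volume is $\asymp\eps^6$, with fixed discs in the variables $\tau$. For a fixed compact set $\mathcal K'\subset\bH_\infty$, we obtain
\[
|u(x,\eta_\eps;h)|^2\ll\eps^{-6}\int_{\eps/2}^{2\eps}\eps'^2\int_{\mathcal K'}|u(x,\eta_{\eps'};hh')|^2\,dh'\,d\eps' .
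\]
Since $[\bH]$ is compact, the set $h\mathcal K'$ maps to it with multiplicity bounded independently of $h$. The Lemma follows on multiplying by $(\sin\eps)^8$ and using \eqref{eq:A}.
\end{proof}

\begin{theorem}\label{thm:division}
If $B$ is a division algebra, then $e(X)\ge1/4$.
\end{theorem}

\begin{proof}
Let $\beta>e(X)$, so that $M_X(\lambda)\ll\lambda^\beta$ for $\lambda\ge8$. We apply in turn Proposition \ref{prop:max}, Lemma \ref{lem:submean}, Corollary \ref{cor:compare} and Proposition \ref{prop:mean}. For every $\delta>0$ and all small $\eps$, this gives
\[
\eps^{-4}\ll\eps^{-3}\sup_{x}\sup_{\eps/2\le\eps'\le2\eps}\cA(x,\eps')\ll_\delta\eps^{-3-4\beta-\delta}.
\]
Letting $\eps\to0$ and then $\delta\to0$, we find that $\beta\ge1/4$.
\end{proof}

\section{The split case}

We now assume that $\bH=\Res_{K/F}\SL_2$, and follow the method of Rudnick and Sarnak \cite{RS}. We work on $\Hyp^3\times\cH^m$, and write $y=(\zeta,r)\in\C\times\R_{>0}$ in the upper half-space model. Let $\mathcal S(\mu)$ be the space of cusp forms for $\Gamma_H$ which are holomorphic of weight $4$ in $\tau\in\cH^m$ and satisfy $\Delta_yf+\mu f=0$.

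\subsection{The theta lift and its Fourier coefficients}
For an eigenfunction $\phi$ on $X$ of eigenvalue $\lambda>0$, define
\[
f_\phi(y,\tau):=\int_X\Theta\bigl(Z(x,y,\tau)\bigr)\,\phi(x)\,dx .
\]

\begin{proposition}\label{prop:lift}
We have $f_\phi\in\mathcal S(\lambda-8)$. Moreover, there are finitely many distinct points $x_k\in X$ and constants $c_k$, not all zero and independent of $\phi$, such that
\[
\sum_kc_k\phi(x_k)\ne0\ \Longrightarrow\ f_\phi\ne0 .
\]
\end{proposition}

\begin{proof}
The function $f_\phi$ is modular of weight $4$, holomorphic in $\tau$ and of moderate growth. Its eigenvalue is given by Lemma \ref{lem:wave}.

Recall that $\omega$ is a highest weight vector for $\bH$. We take a lowest weight vector of $U_1\otimes U_2\otimes U_3$ as origin of the tube domain. Over $\overline F$, identify $\fn$ with $H_3(\mathbb O)\otimes\overline F$ so that the three diagonal entries are the positive root spaces of $\bH$. The off-diagonal entries are then $V_1',V_2',V_3'$. Each $T\in\Lambda$ restricts on the diagonal to an element $\xi_T\in K$.

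Suppose that $T\ge0$ on $\Omega$ and $\xi_T=0$. By positivity, $T$ vanishes at $v_0$ on the third row and column. By Galois conjugation it vanishes on all three, and so $T=0$.

At $v_0$, the point $Z(x,y,\tau)$ is block diagonal, and its upper block is $\zeta+irx\in(\C\oplus V')\otimes_\R\C$ for a suitable normalization. The product $\prod_v\langle Z_v,\omega\rangle$ is a constant multiple of $r^{-1}$. If $T\ge0$ has rank one, its upper block is a null vector. Hence, if $\xi_T=\xi\neq0$, its component in $V'$ is $c_\xi x_T$, where $x_T\in\Hyp^7$ and $c_\xi>0$ depends only on $\xi$. By \eqref{eq:Fourier}, and up to a non-zero constant, the constant term of $\Theta(Z(x,y,\tau))$ along the unipotent radical of $\bH$ is $a(0)r^4$. For $\xi\ne0$, its $\xi$-th Fourier coefficient is
\begin{equation}\label{eq:coefficient}
r^4\sum_{\xi_T=\xi}a(T)\exp(-2\pi c_\xi r\;x_T\cdot x).
\end{equation}

The constant term does not depend on $x$. The same holds at the other cusps of $\Gamma_H$, as one sees by replacing $\Theta$ with its translates under $\bH(F)$. Since $\int_X\phi=0$, the form $f_\phi$ is cuspidal.

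As $a(0)\ne0$ and the function $r^4$ is not modular, \eqref{eq:coefficient} is non-zero for some $\xi\ne0$, which we fix. If $x_T$ is bounded, then $T$ is bounded at a fixed point of $\Omega$, and so $T$ lies in a finite set. As $X$ is compact, the measure $\sum_{\xi_T=\xi}a(T)\delta_{x_T}$ descends to a non-zero finite sum $\sum_kc_k\delta_{x_k}$ on $X$. By unfolding, the $\xi$-th coefficient of $f_\phi$ is equal to
\[ r^4\,k_\lambda(r)\sum_kc_k\phi(x_k), \]
where $k_\lambda(r)$ is the Selberg transform of the point-pair invariant $\exp(-2\pi c_\xi r\;x'\cdot x)$. This kernel is positive and concentrates on the diagonal as $r\to\infty$. Thus $k_\lambda(r)\ne0$ for large $r$.
\end{proof}

\subsection{Counting cusp forms}

\begin{lemma}\label{lem:count}
For $N\ge2$, the space $\mathcal S_N:=\bigoplus_{\mu\le N^2}\mathcal S(\mu)$ has dimension $O(N^3\log N)$.
\end{lemma}

\begin{proof}
We view the elements of $\mathcal S_N$ as functions on $[\bH]$. Let $\mathsf h$ be a height function on $[\bH]$, equal to $r^2\prod_j\im\tau_j$ near each cusp and bounded below by $1$. By Dirichlet's unit theorem, the cusps are covered by Siegel sets on which $r$ and all the $\im\tau_j$ are $\asymp\mathsf h^{1/(3d)}$. The region $\mathsf h\asymp Y$ has volume $O(Y^{-1})$. A unit ball of $\bH_\infty$ above this region maps to $[\bH]$ with multiplicity $O(Y)$.

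Let $f\in\mathcal S_N$. We use elliptic regularity on a ball of radius $1/N$ in $\Hyp^3$, and the sub-mean value inequality in $\tau$. They give
\[
|f(h)|^2\ll N^3\,\mathsf h(h)\bigl(\|f\|_2^2+N^{-4}\|\Delta_yf\|_2^2\bigr)\ll N^3\,\mathsf h(h)\|f\|_2^2 .
\]
Hence any finite orthonormal family $\{f_j\}$ in $\mathcal S_N$ satisfies $\sum_j|f_j|^2\ll N^3\mathsf h$.

On the other hand, $f$ has mean zero on the unipotent tori in the cusps, whose diameter is $O(\mathsf h^{-1/(3d)})$. Its weights are fixed and its Casimir eigenvalues are $O(N^2)$, so that $\|\nabla f\|_2\ll N\|f\|_2$. The Poincar\'e inequality yields
\[
\int_{\mathsf h>Y}|f|^2\ll Y^{-2/(3d)}N^2\|f\|_2^2 .
\]
For $Y=N^{3d+1}$ and $N$ large, the left hand side is at most $\frac12\|f\|_2^2$. The cardinality of $\{f_j\}$ is then at most
\[
2\int_{\mathsf h\le Y}\sum_j|f_j|^2\ll N^3\log Y\ll N^3\log N.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:split}
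If $B$ is split, then $M_X(\lambda)\gg\lambda/\sqrt{\log\lambda}$ for infinitely many eigenvalues $\lambda$. In particular, $e(X)\ge1$.
\end{theorem}

\begin{proof}
Let $p(\lambda)$ be the $L^2$-operator norm of the functional $\phi\mapsto\sum_kc_k\phi(x_k)$ of Proposition \ref{prop:lift} on the eigenspace of eigenvalue $\lambda$. Clearly $p(\lambda)\ll M_X(\lambda)$. H\"ormander's estimates for the spectral function, on and off the diagonal \cite{Hormander}, give
\[
\sum_{\lambda\le N^2}p(\lambda)^2=c\,N^7\sum_k|c_k|^2+O(N^6),\qquad c>0 .
\]
If $\lambda>0$ and $p(\lambda)\ne0$, then $\mathcal S(\lambda-8)\ne0$ by Proposition \ref{prop:lift}. By Lemma \ref{lem:count}, the sum therefore has $O(N^3\log N)$ non-zero terms. For every large $N$, we thus find an eigenvalue $\lambda\le N^2$ with
\[ M_X(\lambda)^2\gg\frac{N^4}{\log N}. \]
These eigenvalues tend to infinity with $N$, and the result follows.
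\end{proof}

Theorem \ref{thm:split} is Theorem \ref{ThmB}. Together with Theorem \ref{thm:division}, it proves Theorem \ref{ThmA}.

\end{document}
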